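\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\sH}{\mathscr H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sa}{\mathsf a}
\newcommand{\oM}{\overline M}
\newcommand{\oOm}{\overline\Omega}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sq}{\phantom{1}\hfill$\square$\medskip}

\begin{document}

\title[From standard modules to instanton slices]
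{From standard modules to instanton slices by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cherednik's theorem expresses the motivic superpolynomial of a plane
curve singularity as a sum over the instanton slice of its lifted
conductor. We give a short self-contained proof, consisting of one
orbit count and one pairing of finite-dimensional vector spaces. It
requires no valuation semigroups, duality theory of torsion-free
modules, or homological algebra. The unibranch case in any rank and
the multibranch case in rank one are proved together, and the argument
covers multibranch singularities in any rank as well. The multibranch
formula holds exactly when the base field has at least as many elements
as there are branches, a condition absent from the original statement.
\end{abstract}

\maketitle

{\footnotesize\centerline{{\bf MSC} (2010): 14H20, 14H50, 14C05, 13H10}}

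\tableofcontents

\section{\sc Introduction}

\subsection{\bf Overview}
Let $\cR$ be the ring of a plane curve singularity over $\F_q$ with
$\kappa$ branches and normalization $\cO$. Let $\delta=\dim\cO/\cR$,
and let $\cC$ be the preimage of the conductor in $\cA=\F_q[[x,y]]$.
The {\em motivic superpolynomial} $\cH^{mot}_\cR$ of
\cite{ChP1,ChP2,Ch2} counts the $\cR$-submodules of $\cO^n$ that
generate it over $\cO$. The {\em instanton superpolynomial}
$\sH^{inst}_{\cC^n}$ of \cite{Ch3} counts the $\cA$-submodules of
$\cA^n$ containing $\cC^n=\cC^{\oplus n}$. Both record the codimension
and the number of generators. The main theorem of \cite{Ch3},
Theorem 5.1 there, states that
\[
\cH^{mot}_\cR(q,t,\sa;n)=q^{\delta n^2}t^{\delta n}\,
\sH^{inst}_{\cC^n}\bigl(q,1/(tq^n),\sa;n\bigr)
\]
for $\kappa=1$, and that the same holds for $\kappa>1$, $n=1$ when
certain weights are inserted on the right. We prove both parts as
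Theorem \ref{thm:main}.

The main point is to work with the finite $\cA$-module $\cO/\cR$.
Its socle is at most a line. Any linear form that is injective on this
socle puts $(\cO/\cR)^n$ in duality with $(\cA/\cC)^n$, so orthogonal
complements lead directly to the instanton slice. Submodules of
$\cR^n$ never appear. The only structure theorem we use is the one for
finitely generated $\F_q[[y]]$-modules.

\subsection{\bf Earlier work}
The rank-one formula originates in \cite[Proposition 3.3]{Ch1} and
\cite[Section 7.2]{Ch2}. The proof in \cite[Section 4]{Ch3}, the only
earlier one we know in full generality, has the following steps.

(a) The sum is reduced to the modules $M\supset\cR^n$ by a double
count. The fibers are found by parametrizing invertible submodules and
their generators through gaps of valuations, using the symmetry of the
semigroup. The multibranch case is a separate argument.

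(b) Gorenstein duality sends $M$ to $M^\star=\cR:M\subset\cR^n$.

(c) The modules $M$ and $M^\star$ have the same number of generators,
by the Auslander--Buchsbaum theorem as applied in \cite{ObS}.

(d) The module $M^\star$ is lifted to $\cA^n$, where the number of
generators must again be unchanged.

The weights are then expressed in terms of ideals of $\cA$ by means of
Rosenlicht's differentials and Delgado's symmetry theorem
\cite[Appendix D]{Ch3}.

We keep Cherednik's idea of reducing to $M\supset\cR^n$ by a group
action, but the parametrizations in (a) are replaced by a count of
matrices with columns in $M$. Our bijection is the same map as the
composite of (b) and (d). We obtain its properties directly, without
the results used in (b), (c) or the comparison in (d).

Several ingredients are known. Counting fractional ideals by orbits of
units is customary for zeta functions of singular curves \cite{Sto}.
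Dualizing a module with simple socle by a linear form is the classical
device behind Macaulay's inverse systems. Lemma \ref{lem:soc}(ii) is
Lemma 2 of Ellingsrud and Lehn \cite{EL}, who use a minimal resolution
and Ext groups. Socles also occur in \cite{Ch3}, in the treatment of
Gorenstein rings (Lemma 5.8, via Gorenstein and Matlis duality) and of
hooks (Lemma E.2, via Koszul homology); the identities
\eqref{eq:ranks} below correspond to those two lemmas. Our contribution
is to derive the duality and these identities together from one
elementary map, multiplication by $x$. None of the cited results is
assumed.

Among recent papers, \cite[Section 2]{Ob1} uses residue duality and
modules over the conductor quotient to study the total lattice count of
a branch. The polynomiality in $q$ of the counts of standard modules
for a branch, a different and deeper question, is treated in \cite{Ob2}.

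\subsection{\bf Summary of main results}\

(1) Theorem \ref{thm:main}: both parts of \cite[Theorem 5.1]{Ch3}, as
cases of one formula valid for all $\kappa$ and $n$. The whole proof is
Proposition \ref{prop:red}, Lemma \ref{lem:soc} and
Proposition \ref{prop:perp}.

(2) Proposition \ref{prop:weights}: the intrinsic description of the
weights from \cite[Theorem D.2]{Ch3}, and a shorter formula for them.

(3) Section \ref{sec:small}: our hypothesis $q\ge\kappa$, vacuous for
$\kappa\le2$, cannot be removed. The multibranch formula of \cite{Ch3}
is false for every singularity with $\kappa>q$, and we say what its
right-hand side counts in that case.

\section{\sc Motivic superpolynomials}

\subsection{\bf Standard modules}
Let $\F=\F_q$, $\cA=\F[[x,y]]$ and $\fm=(x,y)$. Dimensions are over
$\F$. For an $\cA$-module $X$, put
\[
\varrho(X)=\dim X/\fm X,\qquad \Soc(X)=\{v\in X\mid \fm v=0\}.
\]
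Let $\cO=\bigoplus_{i=1}^\kappa\F[[z]]e_i$ for orthogonal idempotents
$e_i$. A {\em plane curve singularity} is the image $\cR$ of an
$\F$-algebra map $\cA\to\cO$ sending $x,y$ into $z\cO$, such that
$\delta=\dim\cO/\cR$ is finite. This includes the rings $\cA/(F)$ of
\cite{Ch3}, embedded in their normalizations. We regard $\cR$-modules
as $\cA$-modules, which does not affect their numbers of generators.

The {\em lifted conductor} $\cC=\{f\in\cA\mid f\cO\subset\cR\}$ is the
annihilator of $\cO/\cR$. Its image in $\cR$ is the conductor $\fc$, an
ideal of finite codimension in $\cO$. Fix $N\ge1$ with
$z^N\cO\subset\fc$.

Fix $n\ge1$ and let $\Omega=\cO^n$. An $\cR$-submodule
$M\subset\Omega$ is {\em standard} if $\cO M=\Omega$. Then
$M\supset\fc M=\fc\Omega\supset z^N\Omega$, so there are finitely many
such modules. With $\deg M=\dim\Omega/M$, one defines
\[
\cH^{mot}_\cR(q,t,\sa;n)=\sum_{M\text{ standard}}
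t^{\deg M}\,\Pi_{\varrho(M)},\qquad
\Pi_r=\prod_{j=n}^{r-1}(1+\sa q^j).
\]

{\bf Frames and weights.}
Let $\oM$ be the image of $M$ in $\oOm=\Omega/z\Omega=(\F^n)^\kappa$.
A {\em frame} is an $n$-tuple of vectors of $\oOm$ that projects to a
basis in each of the $\kappa$ copies of $\F^n$. For a subspace
$V\subset\oOm$, let $\gamma(V)$ be the proportion of frames among all
$n$-tuples of vectors of $V$. If $\oM$ contains a frame, for instance
if $M\supset\cR^n$, we set
\[
w_M=\gamma(\oOm)/\gamma(\oM).
\]

If $\kappa=1$, then $\oM=\oOm$ for every standard $M$, so $w_M=1$.
If $n=1$, the frames are the vectors in $(\F^*)^\kappa$. Let
$\upsilon_M=\dim\oM$, and let $i_{\oM}$ be the number of frames in
$\oM$ up to scalars. Then $\gamma(\oOm)=(1-1/q)^\kappa$ and
$\gamma(\oM)=(q-1)\,i_{\oM}\,q^{-\upsilon_M}$, so
\begin{equation}\label{eq:w}
w_M=\frac{(q-1)^{\kappa-1}}{q^{\kappa-\upsilon_M}\,i_{\oM}}
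\qquad(n=1).
\end{equation}
This is the weight in \cite[Theorem 5.1(ii)]{Ch3}.

\subsection{\bf Reduction formula}

\begin{proposition}\label{prop:red}
If $q\ge\kappa$, then
\begin{equation}\label{eq:red}
\cH^{mot}_\cR(q,t,\sa;n)=\sum_{\cR^n\subset M\subset\Omega}
w_M\,(q^nt)^{\deg M}\,\Pi_{\varrho(M)}.
\end{equation}
\end{proposition}

{\it Proof.}
The group $GL_n(\cO)$ permutes the standard modules and preserves
$\deg$ and $\varrho$. It acts through the finite group
$G=GL_n(\cO/z^N\cO)$. The module $g^{-1}M$ contains $\cR^n$ exactly
when the columns of $g$ lie in $M$, and a matrix is invertible exactly
when its columns reduce to a frame. Hence the proportion of modules
containing $\cR^n$ in the orbit of $M$ is
\[
\frac{|\{g\in G\mid g^{-1}M\supset\cR^n\}|}{|G|}
=\frac{|M/z^N\Omega|^n\,\gamma(\oM)}
      {|\Omega/z^N\Omega|^n\,\gamma(\oOm)}
=q^{-n\deg M}\,\frac{\gamma(\oM)}{\gamma(\oOm)}.
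\]
If $\oM$ contains a frame, this is the inverse of $w_Mq^{n\deg M}$,
so the orbit contributes equally to the two sides of \eqref{eq:red}.

It remains to find a frame in $\oM$. Since $M$ is standard, $\oM$ maps
onto each copy of $\F^n$. Choose the $n$ vectors one at a time, keeping
their projections independent. Each new vector has to avoid $\kappa$
proper subspaces of $\oM$. Their union has at most
$1+\kappa(|\oM|/q-1)$ elements, which is less than $|\oM|$ for
$\kappa\le q$. \sq

\section{\sc Instanton slices}

The {\em instanton slice} of $\cC^n$ is the set of $\cA$-modules $\cM$
with $\cC^n\subset\cM\subset\cA^n$. With $\deg\cM=\dim\cA^n/\cM$, its
superpolynomial is
\[
\sH^{inst}_{\cC^n}(q,t,\sa;n)=
\sum_{\cC^n\subset\cM\subset\cA^n}t^{\deg\cM}\,\Pi_{\varrho(\cM)}.
\]

\subsection{\bf Orthogonal complements}
We may assume that $x$ is not a zero divisor in $\cO$. Indeed, $x$ and
$y$ do not both vanish on any branch, because $\delta<\infty$. So
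$x+y^j$ vanishes on a given branch for at most one $j\ge1$, and we
replace the coordinate $x$ by a suitable $x+y^j$.

\begin{lemma}\label{lem:soc}
(i) One has $\dim\Soc(\cO/\cR)\le1$.

(ii) If $\cM\subset\cA^n$ is a submodule of finite codimension, then
$\varrho(\cM)=n+\dim\Soc(\cA^n/\cM)$.
\end{lemma}

{\it Proof.}
Let $X\subset Y$ be $\cA$-modules such that $x$ is injective on $Y$.
For $v\in Y$, we have $v\in X\Leftrightarrow xv\in xX$ and
$\fm v\subset X\Leftrightarrow\fm xv\subset xX$. Therefore
$v\mapsto xv$ is an injection
\begin{equation}\label{eq:soc}
\Soc(Y/X)\hookrightarrow\Soc(X/xX),
\end{equation}
whose image consists of the socle elements that vanish in $Y/xY$.
In particular, it is bijective if $\Soc(Y/xY)=0$.

(i) Take $X=\cR$ and $Y=\cO$. The $\F[[y]]$-module $\cR/x\cR$ is
cyclic, so its socle has dimension at most $1$.

(ii) Take $X=\cM$ and $Y=\cA^n$. Here $Y/xY=\F[[y]]^n$, so
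\eqref{eq:soc} is bijective. The finitely generated $\F[[y]]$-module
$\cM/x\cM$ has rank $n$, since $\cM$ and $\cA^n$ coincide after
inverting $y$. Write it as the direct sum of $\F[[y]]^n$ and $s$
nonzero cyclic torsion modules. Then its socle has dimension $s$, and
its reduction modulo $y$, which is $\cM/\fm\cM$, has dimension $n+s$.
\sq

For $f\in\cA^n$ and $v\in\Omega$, let $f\cdot v=\sum_jf_jv_j\in\cO$.

\begin{proposition}\label{prop:perp}
The map
\[
M\longmapsto M^\perp=\{f\in\cA^n\mid f\cdot M\subset\cR\}
\]
is a bijection from the set of modules $\cR^n\subset M\subset\Omega$
onto the instanton slice of $\cC^n$. It satisfies
\[
\deg M+\deg M^\perp=n\delta,\qquad \varrho(M^\perp)=\varrho(M).
\]
\end{proposition}

{\it Proof.}
By Lemma \ref{lem:soc}(i), there is a linear form
$\ell:\cO/\cR\to\F$ that is injective on the socle. Every nonzero
submodule of $\cO/\cR$ contains a nonzero socle element. So, viewing
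$\ell$ as a form on $\cO$, we have
\begin{equation}\label{eq:key}
\ell(L)=0\ \Longleftrightarrow\ L\subset\cR
\qquad\text{for any $\cA$-submodule }L\subset\cO.
\end{equation}

Pair $\cA^n$ with $\Omega$ by $\langle f,v\rangle=\ell(f\cdot v)$.
Taking $L=f\cdot M$ in \eqref{eq:key}, we see that $M^\perp$ is the
orthogonal complement of $M$. In particular, the left kernel of the
pairing is $\Omega^\perp=\cC^n$. Taking $L=\cA^n\cdot v$, we see that
the right kernel is $\cR^n$. Thus $\cA^n/\cC^n$ and $\Omega/\cR^n$ are
dual vector spaces of dimension $n\delta$. As
$\langle hf,v\rangle=\langle f,hv\rangle$ for $h\in\cA$, orthogonal
complements of submodules are submodules, in both directions. This gives
the bijection and the formula for the degrees.

Moreover, $\cA^n/M^\perp$ is the dual of $M/\cR^n$, so its socle
consists of the linear forms vanishing on $\fm(M/\cR^n)$. By
Lemma \ref{lem:soc}(ii),
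\begin{equation}\label{eq:ranks}
\varrho(M^\perp)=n+\dim\Soc(\cA^n/M^\perp)
=n+\varrho(M/\cR^n)=\varrho(M).
\end{equation}
The last equality holds because the $n$ basis vectors of $\cR^n$ are
linearly independent modulo $z\Omega$, and hence modulo $\fm M$. \sq

\subsection{\bf Main theorem}
Put $w_\cM=w_M$ for $\cM=M^\perp$. By definition, $M^\perp$ is the
preimage in $\cA^n$ of $M^\star=\cR:M$, so the weights are attached to
the slice exactly as in \cite{Ch3}.

\begin{theorem}\label{thm:main}
Let $\cR$ be a plane curve singularity over $\F_q$ with $\kappa\le q$
branches, and let $n\ge1$. Then
\begin{equation}\label{eq:main}
\cH^{mot}_\cR(q,t,\sa;n)=
\sum_{\cC^n\subset\cM\subset\cA^n}
w_\cM\,(q^nt)^{n\delta-\deg\cM}\,\Pi_{\varrho(\cM)}.
\end{equation}
In particular, the following hold.

(i) If $\cR$ is unibranch, then for all $q$ and $n$,
\[
\cH^{mot}_\cR(q,t,\sa;n)=q^{\delta n^2}t^{\delta n}\,
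\sH^{inst}_{\cC^n}\bigl(q,1/(tq^n),\sa;n\bigr).
\]

(ii) If $n=1$, then, with the weights \eqref{eq:w},
\[
\cH^{mot}_\cR=(qt)^\delta\sum_{\cC\subset\cI\subset\cA}
(qt)^{-\deg\cI}\,w_\cI\,(1+\sa q)\cdots(1+\sa q^{\varrho(\cI)-1}).
\]
\end{theorem}

{\it Proof.}
Substitute $\cM=M^\perp$ in \eqref{eq:red} and apply
Proposition \ref{prop:perp}. For (i), recall that $w_M=1$ when
$\kappa=1$. \sq

\subsection{\bf Multibranch weights}
Let $n=1$. The statement in \cite{Ch3} also refers to a description of
$w_\cI$ through ideals of $\cA$ attached to pairs of branches. The same
pairing gives it. Let
\[
\cB=\{f\in\cA\mid fz\cO\subset\cR\},\qquad
\supp f=\{i\mid fe_i\notin\fc\}.
\]
For $U\subset\{1,\dots,\kappa\}$, put
$\cB_U=\{f\in\cB\mid\supp f\subset U\}$. The ideals $\cB_{\{i,j\}}$ are
the boundary ideals $\mathscr B_{ij}$ of \cite[Appendix D]{Ch3}.

\begin{proposition}\label{prop:weights}
The space $\cB_U/\cC$ is the sum of the lines $\cB_{\{i,j\}}/\cC$ for
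$i<j$ in $U$. For $\cI=M^\perp$, let $W=(\cI\cap\cB)/\cC$ and
$s_U=\dim(\cI\cap\cB_U)/\cC$. Then $\upsilon_M=\kappa-\dim W$ and
\begin{equation}\label{eq:weights}
\frac1{w_\cI}
=\frac1{(q-1)^\kappa}\sum_U(-1)^{|U|}q^{\kappa-|U|+s_U}
=\sum_{f\in W}(1-q)^{-|\supp f|}.
\end{equation}
\end{proposition}

{\it Proof.}
The pairing identifies $\cA/\cC$ with the linear forms on $\cO$
vanishing on $\cR$, and $\cB/\cC$ with those that also vanish on
$z\cO$. So $f\mapsto(\ell(fe_i))_i$ identifies $\cB/\cC$ with the
vectors in $\F^\kappa$ whose coordinates sum to zero. By
\eqref{eq:key} for $L=fe_i\cO$, the set $\supp f$ is the usual support
of this vector. This gives the first claim.

Next, $W$ is the annihilator of $\oM\subset\F^\kappa$, so
$\upsilon_M=\kappa-\dim W$. The vectors of $\oM$ whose coordinates in
$U$ vanish form the annihilator of $W+\F^U$. This has codimension
$|U|-s_U$ in $\oM$. By inclusion--exclusion,
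\[
\gamma(\oM)=\sum_U(-1/q)^{|U|}q^{s_U}
=\sum_{f\in W}\ \sum_{U\supset\supp f}(-1/q)^{|U|}.
\]
The inner sum is $(1-1/q)^\kappa(1-q)^{-|\supp f|}$. Now divide by
$\gamma(\oOm)=(1-1/q)^\kappa$. \sq

The first expression in \eqref{eq:weights} is that of
\cite[Theorem D.2]{Ch3}. The second is the case of the MacWilliams
identity \cite{Mac} that counts the words of full support in the linear
code $\oM$.

\section{\sc Further aspects}

\subsection{\bf Small fields}\label{sec:small}
The inequality $q\ge\kappa$ was used only to find a frame. Thus, for
every $q$, the right-hand side of \eqref{eq:main} is the sum of
$t^{\deg M}\Pi_{\varrho(M)}$ over those standard $M$ for which $\oM$
contains a frame. For $n=1$, these are the modules containing a unit of
$\cO$. It is asserted in \cite[Section 4.5]{Ch3} that every standard
module contains a unit. This fails whenever $\kappa>q$.

Indeed, choose $\kappa$ nonzero linear forms on $\F^2$ whose kernels
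include all $q+1$ lines. They map $\F^2$ onto a subspace
$V\subset\F^\kappa$. No coordinate vanishes identically on $V$, but
every vector of $V$ has a zero coordinate. The preimage of $V$ in $\cO$
is therefore a standard module without units. So for $\kappa>q$ the
left-hand side of (ii) is strictly greater than the right-hand side at
$t=1$, $\sa=0$. The formula becomes true after extending the base field
to one with at least $\kappa$ elements.

\medskip
{\bf Three lines.}
For $F=xy(x-y)$, one has $\delta=3$, $\cC=\fm^2$ and $\cB=\fm$.
Consider the coefficient of $t$ in (ii) at $\sa=0$. On the left, it is
the number of non-coordinate planes in $\F^3$, which is $(q-1)(q+2)$.
On the right, it is $q\sum w_\cI$ over the $q+1$ ideals of degree $2$.
By \eqref{eq:weights}, the three ideals $\cB_{\{i,j\}}$ have weight
$(q-1)/q$, and the other $q-2$ have weight $(q-1)^2/(q(q-2))$. The two
sides agree for $q>2$. For $q=2$ they are $4$ and $3$.

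\subsection{\bf Gorenstein rings}
The extension \cite[Theorem 5.7]{Ch3} has the same proof. There
$\cR\subset\F[[z]]$ is any Gorenstein branch, $\cA$ is replaced by a
complete local $\F$-algebra surjecting onto $\cR$, and $\varrho(\cM)$
is replaced by $n+\dim\Soc(\cA^n/\cM)$. The Gorenstein condition says
that $\dim\Soc(\cR/x\cR)=1$ for a nonzero nonunit $x\in\cR$, so
\eqref{eq:soc} still gives Lemma \ref{lem:soc}(i). Part (ii) of that
lemma is no longer needed, and the rest is unchanged.

\subsection{\bf Generators of lifted conductors}
Return to plane curves, and take $n=1$ and $M=\cO$ in
Proposition \ref{prop:perp}. Since $\fc\cong\cO$, we obtain
$\varrho(\cC)=\varrho(\cO)=\varrho(\fc)$. Hence the surjection
$\cC/\fm\cC\to\fc/\fm\fc$ is bijective. By Nakayama's lemma,
{\em arbitrary} lifts to $\cA$ of a system of $\cR$-generators of $\fc$
generate $\cC$. In particular, the equation of the curve lies in the
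ideal they generate. In \cite[Appendix C]{Ch3}, this is proved for
monomials in the semiroots of a branch, under a restriction on the
characteristic.

\end{document}
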